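# Nearly Gorenstein rings beyond the Cohen–Macaulay monomial case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyashita classified the Cohen–Macaulay monomial rings whose canonical trace contains the maximal ideal, and showed that the non-Gorenstein ones have dimension at most two. We strengthen both statements. The dimension bound holds for all local rings with factorial branches, with no grading and no base field. The classification extends to all monomial ideals, with no Cohen–Macaulay, unmixedness or connectedness hypothesis. We also show that his two-dimensional examples, the paths, are instances of a constraint satisfied by all nearly Gorenstein line arrangements.

## 1. Introduction

Rings are Noetherian, and local rings are quotients of Gorenstein local rings. Let $(R,\mathfrak m)$ be local, or positively graded over a field $k$, with canonical module $\omega_R$. Its *canonical trace* is
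$$\mathfrak t_R=\sum_{\varphi\in\operatorname{Hom}(\omega_R,R)}\varphi(\omega_R).$$
The ring is *quasi-Gorenstein* if $\omega_R\cong R$. It is *nearly Gorenstein* if it is Cohen–Macaulay and $\mathfrak m\subseteq\mathfrak t_R$ [HHS].

Let $S=k[x_1,\dots,x_n]$ and $\mathfrak n=(x_1,\dots,x_n)$. A *monomial ring* is a ring $S/I$ with $I\subseteq\mathfrak n^2$ monomial. Fiber products are taken over $k$, on disjoint sets of variables. For $a\ge3$ put $E_a=k[x,y,z]/(xy,yz^{a-1},z^a)$. A *path ring* is a ring $S/(x_ix_j: j-i\ge2)$ with $n\ge4$.

### Known results

**Theorem A** (Miyashita [M1]). *A Cohen–Macaulay, non-Gorenstein monomial ring of dimension $d\ge1$ is nearly Gorenstein if and only if either $d=1$ and it is a fiber product of one-dimensional monomial complete intersections and rings $E_a$, or $d=2$ and it is a path ring.*

Miyashita also gives an explicit list in dimension zero.

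**Theorem B** ([M1]). *Let $R=S/I$ be an unmixed monomial ring of dimension at least two, and suppose that the simplicial complex of $\sqrt I$ is connected. If $\sqrt{\mathfrak t_R}=\mathfrak m$ and $\mathfrak t_R\not\subseteq\mathfrak m^2$, then $R$ is Cohen–Macaulay of dimension two.*

The squarefree case of Theorem A is due to Miyashita and Varbaro [MV]. Kumashiro and Miyashita [KM] removed the Cohen–Macaulay hypothesis in the squarefree case, and computed the canonical trace of graded fiber products of dimension $\neq1$. Miyashita [M2] proved that a Stanley–Reisner ring satisfying $(S_2)$ is Gorenstein in codimension two if and only if $\mathfrak t_R=(\sqrt{\mathfrak t_R})^2$. The dimension bounds in these papers all rest on the combinatorics of pseudomanifolds.

### New results

The *branches* of a local ring $R$ are the domains $R/\mathfrak p$ with $\mathfrak p$ a minimal prime. A domain is *$\mathbb Q$-factorial* if it is normal with torsion divisor class group.

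**Theorem 1.** *Let $(R,\mathfrak m)$ be a local ring that satisfies $(S_2)$ and is Gorenstein in codimension two, but is not quasi-Gorenstein. Suppose that its branches are $\mathbb Q$-factorial. Then*
$$\mathfrak t_R\subseteq\mathfrak m^2+\mathfrak p$$
*for every minimal prime $\mathfrak p$ such that $R/\mathfrak p$ is factorial.*

**Theorem 2.** *Let $R$ be a nearly Gorenstein local ring that is not Gorenstein.*

- (a) *If all branches are $\mathbb Q$-factorial and at least one is factorial, then $\dim R\le2$.*
- (b) *If all branches are complete intersections, then $\dim R\le3$.*
- (c) *If $R_{\rm red}$ is a factorial domain, then $\dim R\le1$.*

*Each bound is attained.*

The branches of a localized monomial ring are regular, so (a) contains the dimension bound of Theorem A. It also applies to every ideal whose radical is monomial, to every scheme structure on a subspace arrangement, and to monomials in a regular system of parameters in mixed characteristic.

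A *thickening* of a monomial ring $S/J$ is a monomial ring $S/I$ with $\mathfrak nJ\subseteq I\subseteq J$. It is obtained by choosing a set of minimal generators $g$ of $J$ and replacing each by $x_1g,\dots,x_ng$. The thickening is *trivial* if this set is empty.

**Theorem 3.** *Let $R$ be any monomial ring of dimension $d\ge1$. Then $\mathfrak m\subseteq\mathfrak t_R$ if and only if $R$ is the fiber product of $s\ge0$ copies of $k[z]/(z^2)$ and one ring of the following two kinds.*

1. *An exceptional ring $k[x,y]/(xg,yg)$, where $g$ is a monomial of degree at least two. Here $d=1$.*
2. *A fiber product of one or more rings of dimension $d$ from this table.*

| $d$ | allowed factors |
|---|---|
| $1$ | monomial complete intersections; thickenings of those of codimension $\ge2$; the rings $E_a$ |
| $2$ | thickenings of Gorenstein monomial rings; path rings |
| $\ge3$ | thickenings of quasi-Gorenstein monomial rings |

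The quasi-Gorenstein monomial rings are described in §3.4. Artinian rings are Cohen–Macaulay, so Theorem 3 and the zero-dimensional list of [M1] together cover all monomial ideals.

Dimension one shows a new phenomenon. Both $k[x,y]/(x^3,x^2y)$ and $k[t]$ satisfy $\mathfrak m\subseteq\mathfrak t_R$, but their fiber product does not.

A reduced union of lines has *planar singularities* if the lines through any one point are coplanar. Benedetti, Di Marca and Varbaro [BDV, Theorem 1.3] proved that if its coordinate ring $R$ is then Gorenstein, every line meets exactly $\operatorname{reg}R$ others.

**Theorem 4.** *Let $R$ be a standard graded $k$-algebra of dimension two that is nearly Gorenstein but not Gorenstein, with $a$-invariant $a$. Suppose that $X=\operatorname{Proj}R$ is supported on a union of lines. Then $\omega_X$ has degree $a$ or $a+1$ on each line, and both values occur.*

*If $X$ is reduced with planar singularities, then each line meets exactly $\operatorname{reg}R$ or $\operatorname{reg}R+1$ others, and both values occur.*

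For a path these numbers are $1$ and $2$.

The proofs of Theorems 1 and 4 and of the bounds in Theorem 2 are independent of [M1]. The proof of Theorem 3 uses Theorems A and B.

## 2. The dimension bound

We use the following standard facts about a local ring $R$.

- **(F1)** The module $\omega_R$ satisfies $(S_2)$. Its annihilator is the intersection of the primary components of $0$ of maximal dimension. For $P$ in its support, $(\omega_R)_P\cong\omega_{R_P}$. See [Ao].
- **(F2)** Traces commute with flat base change [HHS, Lemma 1.5]. We have $\mathfrak t_R=R$ if and only if $R$ is quasi-Gorenstein [AG, Proposition 3.3].
- **(F3)** If $R$ satisfies $(S_2)$, then it is equidimensional. Moreover, any two minimal primes are joined by a sequence of minimal primes in which consecutive terms lie in a common prime of height one [Ha]. Since $R$ is catenary, $\operatorname{ht}(Q/P)=\operatorname{ht}Q-\operatorname{ht}P$ for primes $P\subseteq Q$.
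- **(F4)** If $\operatorname{grade}(\mathfrak a,M)\ge2$, then $M=\Gamma(\operatorname{Spec}R\setminus V(\mathfrak a),\widetilde M)$.

Suppose that $R$ satisfies $(S_2)$, and write $\mathfrak t=\mathfrak t_R$. Then $\omega_R$ defines a line bundle $L$ on $U=\operatorname{Spec}R\setminus V(\mathfrak t)$. The ring is Gorenstein in codimension two exactly when $\operatorname{ht}\mathfrak t\ge3$. For a quotient $B$ of $R$, let $U_B$ be the open subscheme $U\cap\operatorname{Spec}B$ of $\operatorname{Spec}B$.

**Proposition 2.1.** *Let $R$ satisfy $(S_2)$ and not be quasi-Gorenstein. Assume:*

- (i) *$\operatorname{ht}\mathfrak t\ge3$, or $R$ has only one minimal prime;*
- (ii) *for every branch $D$, $\operatorname{grade}(\mathfrak t,D)\ge2$ and $\operatorname{Pic}U_D$ is torsion.*

*If $B=R/\mathfrak b\neq0$ satisfies $\operatorname{grade}(\mathfrak t,B)\ge2$ and $\operatorname{Pic}U_B=0$, then $\mathfrak t\subseteq\mathfrak m^2+\mathfrak b$.*

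*Proof.* Suppose not. Then $\varphi(w)\notin\mathfrak m^2+\mathfrak b$ for some $w\in\omega_R$ and some $\varphi:\omega_R\to R$. Regard $w$ as a section of $L$ and $\varphi$ as a section of $L^{-1}$. We show that one of them has no zeros on $U$, where a *zero* is a point at which the section vanishes in the fiber.

*Step 1: one section has no zeros on $U_B$.* Trivialize $L$ on $U_B$. By (F4), the sections $w$ and $\varphi$ become elements of $B$ whose product is the image of $\varphi(w)$. This product is not in $(\mathfrak mB)^2$, so one factor is a unit. Let $\sigma\in\{w,\varphi\}$ be the corresponding section. It has no zeros on $U_B$.

*Step 2: passing from a subvariety to a branch.* Call a prime $P$ *good* if

- $\sigma$ has no zeros on $U\cap V(P)$, and
- $\operatorname{ht}(Q/P)\ge2$ for every prime $Q\supseteq P+\mathfrak t$.

We claim that if a minimal prime $\mathfrak p$ is contained in a good prime $P$, then $\sigma$ has no zeros on $U\cap V(\mathfrak p)$.

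Put $D=R/\mathfrak p$. By (ii), some power $L^{\otimes N}$ with $N\geq 1$ is trivial on $U_D$. By (F4), $\sigma^{\otimes N}$ is then given on $U_D$ by the class in $D$ of an element $f\in R$. Suppose $f\in\mathfrak m$, and let $Q$ be a minimal prime of $P+(f)$. Krull's principal ideal theorem gives $\operatorname{ht}(Q/P)\le1$. Hence $Q\in U$, and $Q$ is a zero of $\sigma$ in $V(P)$. This is a contradiction. So $f$ is a unit, which proves the claim.

*Step 3: the first branch.* Let $P$ be a minimal prime of $\mathfrak b$. For every prime $Q\supseteq P+\mathfrak t$ we have
$$\operatorname{ht}(Q/P)\ge\operatorname{depth}B_Q\ge2,$$
by [BH2, Proposition 1.2.13] and the grade hypothesis. So $P$ is good by Step 1. By Step 2, $\sigma$ has no zeros on $U\cap V(\mathfrak p)$ for at least one minimal prime $\mathfrak p$.

*Step 4: the other branches.* If there are other minimal primes, then $\operatorname{ht}\mathfrak t\ge3$. Suppose that $\sigma$ has no zeros on $U\cap V(\mathfrak p)$, and that $\mathfrak p$ and another minimal prime $\mathfrak q$ lie in a prime $P$ of height one. Every prime $Q\supseteq P+\mathfrak t$ has $\operatorname{ht}(Q/P)=\operatorname{ht}Q-1\ge2$. Thus $P$ is good, and $\sigma$ has no zeros on $U\cap V(\mathfrak q)$. By (F3), $\sigma$ has no zeros on $U$.

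Therefore $L\cong\mathcal O_U$. Both $R$ and $\omega_R$ satisfy $(S_2)$ and have full support, and $\operatorname{ht}\mathfrak t\ge2$ by (ii). So (F4) gives
$$\omega_R=\Gamma(U,L)\cong\Gamma(U,\mathcal O_U)=R,$$
a contradiction. ∎

**Proof of Theorem 1.** We have $\operatorname{ht}\mathfrak t\ge3$, so $\operatorname{ht}\mathfrak tD\ge3$ for every branch $D$, by (F3). Since $D$ is normal, $\operatorname{grade}(\mathfrak t,D)\ge2$, and $\operatorname{Pic}U_D$ embeds in $\operatorname{Cl}(U_D)=\operatorname{Cl}(D)$. Apply Proposition 2.1 with $\mathfrak b=\mathfrak p$. ∎

**Proof of Theorem 2.** Here $\mathfrak t=\mathfrak m$. Suppose that the dimension exceeds the stated bound. Then Proposition 2.1 applies with $B=R/\mathfrak p$ a suitable branch. In cases (a) and (c), this follows from the class group argument just given. In case (b), it follows from Grothendieck's theorem that the punctured spectrum of a local complete intersection of dimension at least four has trivial Picard group [Gr, XI, 3.13]. We get $\mathfrak m=\mathfrak m^2+\mathfrak p$. By Nakayama's lemma $\mathfrak m=\mathfrak p$, a contradiction.

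For sharpness, let $M$ be a $2\times3$ matrix over a regular local ring $T$. Suppose that its entries generate the maximal ideal and that $I_2(M)$ has height two. By the Hilbert–Burch theorem, $R=T/I_2(M)$ is Cohen–Macaulay of type two, and $\omega_R=\operatorname{coker}(M:R^3\to R^2)$. For a column $(c_1,c_2)$ of $M$, the map $(\alpha,\beta)\mapsto c_2\alpha-c_1\beta$ kills all columns, so it factors through $\omega_R$. Its image is $(c_1,c_2)$. Hence $\mathfrak t_R=\mathfrak m$.

Apply this, over the power series ring in the variables that appear, to
$$\begin{pmatrix}x&y&0\\0&z&w\end{pmatrix},\qquad \begin{pmatrix}0&x_2&x_3\\y_1&y_2&y_3\end{pmatrix},\qquad \begin{pmatrix}x&y&z\\y&z&0\end{pmatrix}.$$
The first ring has dimension two and regular branches. The second has dimension three, with minimal primes $(x_2,x_3)$ and $(y_1,x_2y_3-x_3y_2)$. The third has dimension one, with reduced ring $k[[x]]$. ∎

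Neither hypothesis in (a) can be dropped. The second ring above has one regular branch and dimension three. The second Veronese subring of a polynomial ring in an odd number $d\ge3$ of variables is $\mathbb Q$-factorial. Its canonical module consists of the odd-degree part of the polynomial ring, and has trace $\mathfrak m$.

The exponent $2$ in Theorem 1 is also optimal. A triangulated real projective plane has $\mathfrak t_R=\mathfrak m^2$ when $\operatorname{char}k\ne2$ [MV].

The next corollary removes the hypothesis $\sqrt{\mathfrak t_R}=\mathfrak m$ from the $(S_2)$ form of Theorem B, which is [M1, Corollary 7.2]. Its squarefree case follows from [M2].

**Corollary 2.2.** *Let $R$ be a monomial ring that satisfies $(S_2)$ and is not quasi-Gorenstein. If $\mathfrak t_R\not\subseteq\mathfrak m^2$, then $\operatorname{ht}\mathfrak t_R\le2$.*

*Proof.* Write $R=S/I$ and suppose that $\operatorname{ht}\mathfrak t\ge3$. The ideal $\mathfrak t$ is monomial, so it contains a variable $x$. Choose a primary component $Q$ of $I$ with $x\notin Q$. Since $R$ is generically Gorenstein, $Q$ is generated by powers of variables.

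Put $B=(S/Q)_{\mathfrak n}$, let $N$ be its nilradical, and put $D=B/N$. Then $B$ is Cohen–Macaulay, $D$ is regular, $\operatorname{ht}\mathfrak tB\ge3$, and each $N^i/N^{i+1}$ is free over $D$. Hence $\operatorname{Pic}U_D=0$ and $H^1(U_D,\mathcal O)=H^2_{\mathfrak t}(D)=0$. The exact sequences of sheaves on $U_B$
$$0\to N^i/N^{i+1}\to(\mathcal O/N^{i+1})^*\to(\mathcal O/N^i)^*\to1\qquad(i\ge1)$$
now give $\operatorname{Pic}U_B=0$. Proposition 2.1, applied to $R_{\mathfrak m}$, yields $x\in\mathfrak n^2+Q$. So $x\in Q$, a contradiction. ∎

Theorem 1 also has a consequence for rings that do not satisfy $(S_2)$.

**Corollary 2.3.** *Let $R$ be an unmixed local ring of dimension $d\ge3$ with factorial branches, and let $R'=\operatorname{End}(\omega_R)$. Then $\mathfrak m\subseteq\mathfrak t_R$ if and only if $\omega_R\cong R'$ and $\mathfrak mR'\subseteq R$.*

*Proof.* By [Ao, Theorem 3.2], $R'$ is a finite extension of $R$ inside its total quotient ring. Moreover, for each maximal ideal $M$ of $R'$, the ring $R'_M$ satisfies $(S_2)$, has dimension $d$, and has canonical module $(\omega_R)_M$. The trace of the $R$-module $R'$ is the conductor $R:R'$. So it suffices to show that $\mathfrak m\subseteq\mathfrak t_R$ implies $\omega_R\cong R'$.

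Every $R$-linear map $\omega_R\to R'$ is $R'$-linear. Hence the canonical trace of $R'_M$ contains $\mathfrak mR'_M$, an ideal of height $d$. For a minimal prime $\mathfrak q$ of $R'$, the ring $R'/\mathfrak q$ is a finite birational extension of a branch of $R$. It equals that branch, by normality. Thus the branches of $R'_M$ are factorial, and $\mathfrak m$ generates their maximal ideals.

Theorem 1 now forces $R'_M$ to be quasi-Gorenstein. So $\omega_R$ is an invertible module over the semilocal ring $R'$, and is therefore free. ∎

## 3. Proof of Theorem 3

Say that $R=S/I$ has property (T) if $\mathfrak m\subseteq\mathfrak t_R$. In this section, "homogeneous" refers to the $\mathbb Z^n$-grading, and $\omega=\omega_R$.

The homogeneous components of $R$ have dimension at most one. So if a variable $x$ lies in $\mathfrak t_R$, then any homogeneous spanning set of $\omega$ contains an element $w$ with $\varphi(w)=x$ for some homogeneous $\varphi:\omega\to R$. We call $w$ a *witness* for $x$. Clearly
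$$fw=0\ \Longrightarrow\ fx\in I\qquad(f\in S).\tag{1}$$

If $R$ has (T), then each variable lies in the image of a map $\omega\to\mathfrak m$. Indeed, if $\omega\cong R$ we multiply by that variable, and otherwise every map $\omega\to R$ lands in $\mathfrak m$. We combine this with the fact that the maximal ideal of a fiber product is the direct sum of the maximal ideals of its factors.

### 3.1. Reductions

Let $J$ be the intersection of the $d$-dimensional primary components of $I$, and put $\bar R=S/J$. Then $\omega=\omega_{\bar R}$ and $J\omega=0$. If $R$ has (T), then (1) gives
$$\mathfrak nJ\subseteq I\subseteq J.$$
Composing maps with $R\to\bar R$ shows that $\bar R$ also has (T).

Suppose that $R=R_1\times_kk[z]/(z^2)$. Then $\omega=\omega_{R_1}$, since $d\ge1$. If $R$ has (T), so does its quotient $R_1$. Conversely, if $R_1$ has (T), the maps $\omega\to\mathfrak m_{R_1}\subseteq R$ reach the variables of $R_1$, and a surjection $\omega\to k\cong kz$ reaches $z$. So $R$ has (T) if and only if $R_1$ does.

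If $R$ has (T) and a variable $z$ lies in $J$, then $z\mathfrak n\subseteq I$, so $z$ splits off in this way. We may therefore assume from now on that $J\subseteq\mathfrak n^2$ and that $R$ is a thickening of $\bar R$.

If $\bar R$ is quasi-Gorenstein, then multiplication by any variable is a well-defined map $\omega\cong S/J\to S/I$. Thus **every thickening of a quasi-Gorenstein monomial ring of positive dimension has (T)**. This includes the exceptional rings.

### 3.2. The case $d\ge2$

*Sufficiency.* Each ring in the table has (T), by §3.1 and Theorem A. A fiber product $R$ of $d$-dimensional rings $R_c$ has finite colength in $\prod R_c$. Since $d\ge2$, it follows that $\omega=\bigoplus\omega_{R_c}$. The maps $\omega\to\omega_{R_c}\to\mathfrak m_{R_c}\subseteq R$ reach all variables. (Compare [KM, Theorem 1.2].)

*Necessity.* Let $\Delta_1,\dots,\Delta_r$ be the connected components of the complex of $\sqrt J$. Let $J_c$ be the intersection of the primary components of $J$ belonging to facets of $\Delta_c$, and put $A_c=S/J_c$. For $c\ne c'$ the ideal $J_c+J_{c'}$ is $\mathfrak n$-primary. So $\bar R$ has finite colength in $\prod A_c$, and $\omega=\bigoplus\omega_{A_c}$.

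Each variable $x$ has a witness in some $\omega_{A_c}$, and then $xJ_c\subseteq I$ by (1). For $c'\neq c$, the ideal $J_c$ lies in no associated prime of $J_{c'}$, so $x\in J_{c'}$. Since $x\notin J$, we get $x\notin J_c$.

Hence the sets $X_c$ of variables not in $J_c$ partition the variables, and products of variables from different parts lie in $I$. So $R$ is the fiber product of the rings $R_c=k[X_c]/(I\cap k[X_c])$. Each $R_c$ is a thickening of $A_c=k[X_c]/(J\cap k[X_c])$. The composites $\omega_{A_c}\to R\to R_c\to A_c$ show that $R_c$ and $A_c$ have (T).

By Theorems B and A, each $A_c$ is quasi-Gorenstein or a path ring. In dimension two, quasi-Gorenstein rings are Gorenstein. It remains to show that a thickening $S/I$ of a path ring has (T) only if it is trivial.

By Hochster's formula [BH2, Theorem 5.3.8], $\omega_u\ne0$ only if $u\in\mathbb N^n$ and $\operatorname{supp}u$ is an edge or an interior vertex of the path. Let $w\in\omega_u$ be a witness for $x_i$. By (1), $x_jw\neq0$ whenever $|j-i|\le1$. So $\operatorname{supp}u\cup\{j\}$ is a face for all these $j$.

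If $1<i<n$, this forces $i\in\operatorname{supp}u$. Then $x_jw=0$, and hence $x_ix_j\in I$, whenever $|j-i|\ge2$. If $i=1$, it forces $\varnothing\neq\operatorname{supp}u\subseteq\{1,2\}$. Then $x_nw=0$ because $n\ge4$, so $x_1x_n\in I$. Thus $I$ contains all generators of the path ideal.

### 3.3. The case $d=1$

In both directions of the proof, $\bar R$ is a fiber product $A_1\times_k\dots\times_kA_r$ of one-dimensional monomial complete intersections and rings $E_a$. For sufficiency this is the hypothesis. For necessity, $\bar R$ is Cohen–Macaulay and has (T). We then use Theorem A, or the fact that one-dimensional Gorenstein monomial rings are complete intersections [BH1, Corollary 4.4].

We split each factor $k[x,y]/(xy)$ as $k[x]\times_kk[y]$. Then in any factor with more than one variable, each variable has nonzero product with some other variable.

We use the description of $\omega$ from the proof of [M1, Lemma 5.1], indexing coordinates by the variables. Let $V$ be the set of non-nilpotent variables. For $p\in V$, put $B_p=R[1/p]=\bar R[1/p]$. For suitable integers $a_{py}\geq 1$, it has as basis the Laurent monomials $\mathbf x^u$ with $u_p\in\mathbb Z$ and $0\le u_y<a_{py}$ for $y\ne p$. Here $a_{py}=1$ if $y$ and $p$ lie in different factors.

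Let $[u]_p$ denote the dual basis of the graded dual $B_p^\vee$. Then $y[u]_p=[u-e_y]_p$, which is read as $0$ if $y\ne p$ and $u_y=0$. Dualizing the Čech complex gives
$$\omega=\ker\Big(\bigoplus_{p\in V}B_p^\vee\to\bar R^\vee\Big).$$
So $\omega$ is spanned by the elements
$$[u]_p\quad(u_p<0),\qquad\quad [u]_p-[u]_q\quad(p\neq q,\ u\in\mathbb N^n,\ \mathbf x^u\ne0\text{ in }B_p\text{ and }B_q).\tag{2}$$
We call $\{p\}$, respectively $\{p,q\}$, the *carrier* of such an element, and $u$ its *exponent*.

**Necessity.** Choose witnesses from (2). Let $w$ be a witness for $x$, with map $\varphi$, carrier $P$ and exponent $u$. We need two observations.

**(W1)** *If $x\ne0$ in $B_p$, then $p\in P$, and $xy^{u_y+1}=0$ in $B_p$ for every variable $y\neq p$.*

Indeed, inverting $p$ kills $B_q^\vee$ for $q\ne p$, but it does not kill $\varphi(w)=x$. Also $y^{u_y+1}[u]_p=0$.

**(W2)** *Let $f$ be a monomial with $fw=\pm[-e_p]_p$ and $fx\ne0$ in $B_p$, and let $t\in V\setminus\{p\}$. Then $g=fx/p$ is a monomial, and $yg\in I$ for every variable $y\ne p,t$.*

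Indeed, the element $v=[0]_p-[0]_t$ of $\omega$ satisfies $pv=\pm fw$. So $p\varphi(v)=\pm fx\ne0$, and $\varphi(v)=\pm g$ by homogeneity. Finally, $yv=0$ for $y\neq p,t$.

*Claim 1. If $x$ and $y$ lie in different factors and $xy\notin I$, then $\bar R=k[x,y]/(xy)$, so $R$ is exceptional.*

Let $w$ be a witness for $x$. Choose $p$ with $x\ne0$ in $B_p$. Then $p$ lies in the factor of $x$, and $p\in P$. So $u$ vanishes outside that factor, and in particular $u_y=0$. By (1) we have $yw\ne0$, which forces $y\in P$. Thus $y\in V$, and $u$ also vanishes outside the factor of $y$. Hence $u=0$.

By symmetry $x\in V$, so $x\in P$ and $w=\pm([0]_x-[0]_y)$. By (1), $xz\in I$ for all variables $z\ne x,y$. So the factor of $x$ is $k[x]$, and likewise the factor of $y$ is $k[y]$. If there were a third factor, it would contain some $t\in V$. Then (W2) with $f=p=x$ would give $xy\in I$. This proves the claim.

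We may thus assume that $R$ is a fiber product of thickenings of the $A_c$.

*Claim 2. The thickening of a factor $E_a$ is trivial.*

Here $B_x=k[x^{\pm1},z]/(z^a)$ and $B_y=k[y^{\pm1},z]/(z^{a-1})$. Both $y$ and $z$ are nonzero in $B_y$. So their witnesses have $y$ in their carriers, and satisfy $u_z\le a-2$. As $z\notin V$, these witnesses are killed by $z^{a-1}$. Hence $yz^{a-1}$ and $z^a$ lie in $I$.

By (W1), a witness $w$ for $x$ has $x\in P$ and $u_z=a-1$. Since $z^{a-1}=0$ in every $B_q$ with $q\ne x$, we have $P=\{x\}$. So $yw=0$, and $xy\in I$.

*Claim 3. If $r\ge2$, the thickening of a factor $k[x,y]/(x^ay^b)$ is trivial.*

Since $(a,b)\neq(1,1)$, we may assume that $a\ge2$. Fix $t\in V$ in another factor.

Suppose first that $b=0$. By (W1), a witness $w$ for $y$ has $y\in P$ and $u_x=a-1\ge1$. Hence $w=[u]_y$ with $u_y<0$.

- If $u_y\le-2$, then $w=yw'$ with $w'=[u+e_y]_y\in\omega$. So $\varphi(w')=1$, and $Jw'=0$ gives $I=J$.
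- If $u_y=-1$, then (W2) with $p=y$ and $f=x^{a-1}$ gives $x^a\in I$.

Now suppose that $b\ge1$. Then $x$ is nonzero in both $B_x$ and $B_y$. So a witness for $x$ has the form $w=\pm([u]_x-[u]_y)$ with $u_x\le a-1$, and (W1) gives $u_y=b-1$.

- If $u_x\le a-2$, then $x^{a-1}y^bw=0$, so $x^ay^b\in I$.
- If $u_x=a-1$, then (W2) with $p=x$ and $f=x^ay^{b-1}$ gives $x^ay^b\in I$.

This proves Claim 3. When $r=1$, a nontrivial thickening of a hypersurface is an exceptional ring. Necessity follows.

**Sufficiency.** Let $R$ be a fiber product of rings $R_c$ from the table, with $R_c$ a thickening of $A_c$. The ring $\bar R$ has (T), by Theorem A or because it is Gorenstein. If $R_c=A_c$, then the composites $\omega\to\mathfrak m_{\bar R}\to\mathfrak m_{A_c}\subseteq R$ reach all variables of $A_c$.

Otherwise $A=A_c$ is a complete intersection $S'/J'$. Here $J'=(g_1,\dots,g_h)$ with $h\ge2$ and all $\deg g_i\ge2$, and $S'$ is a polynomial ring in $h+1$ variables.

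Fix $p\in V$ in this factor, and put $\varepsilon=[0]_p$. Project $\omega$ to the sum of the $B_q^\vee$ with $q$ in this factor. By (2), the image contains $\omega_A$ and lies in $N=\omega_A+k\varepsilon$. The variables of the other factors annihilate $N$.

The Koszul resolution shows that $\omega_A=A\gamma$ is free, with $\gamma$ homogeneous of total degree $h+1-\sum\deg g_i$. We have $y\varepsilon=0$ for $y\ne p$. The element $p\varepsilon$ is a nonzero homogeneous element of $\omega_A$ of total degree one. After rescaling $\gamma$, we therefore have $p\varepsilon=\mu\gamma$ for a monomial $\mu$ of degree $\sum(\deg g_i-1)$. Since $N/\omega_A\cong k$, the $S'$-module $N$ is generated by $\gamma$ and $\varepsilon$, with defining relations
$$J'\gamma=0,\qquad p\varepsilon=\mu\gamma,\qquad y\varepsilon=0\quad(y\ne p).$$

For a variable $y\ne p$ of $S'$ we have $y\mu\gamma=py\varepsilon=0$, so $y\mu\in J'$. Because $h\ge2$, the degree of $y\mu$ exceeds every $\deg g_i$. Thus $y\mu$ is not a minimal generator of $J'$, and it vanishes in $R_c$. Consequently the assignments
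$$(\gamma,\varepsilon)\mapsto(p,\mu)\qquad\text{and}\qquad(\gamma,\varepsilon)\mapsto(y,0)\quad(y\ne p)$$
respect the relations. They define maps $N\to\mathfrak m_{R_c}\subseteq R$. Composed with $\omega\to N$, these reach every variable of $R_c$. Theorem 3 is proved. ∎

### 3.4. The quasi-Gorenstein factors

The following makes the table explicit. For Gorenstein rings it is [BH1, Corollary 4.3].

**Lemma 3.1.** *A monomial ring $A=S/J$ is quasi-Gorenstein if and only if $S/\sqrt J$ is quasi-Gorenstein and $J$ arises from $\sqrt J$ by a substitution $x_j\mapsto x_j^{a_j}$ with all $a_j\geq1$.*

*Proof.* Such a substitution makes $S$ a free module over itself. So it commutes with Ext and with traces, and it preserves and reflects the quasi-Gorenstein property.

Now let $\omega_A=A\gamma$ be free, with $\gamma$ homogeneous. Then $J$ is unmixed and generically Gorenstein. So its primary component at a facet $F$ has the form $(x_j^{a_{F,j}}:j\notin F)$. Invert the variables of $F$. By the Koszul resolution, every homogeneous generator of the localized canonical module has $j$-th degree $1-a_{F,j}$ for $j\notin F$. Hence $a_{F,j}=1-(\deg\gamma)_j$ is independent of $F$, as required. ∎

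By [M2, Lemmas 2.2 and 3.8], $k[\Delta]$ is quasi-Gorenstein exactly when deleting the cone vertices of $\Delta$ leaves $\{\varnothing\}$, two points, or a normal $k$-orientable pseudomanifold.

## 4. Proof of Theorem 4

We use the standard grading. Since $\mathfrak t_R=\mathfrak m$, the sheaf $L=\omega_X$ is invertible. Since $\operatorname{depth}R=2$, the scheme $X$ is connected.

An element $w\in(\omega_R)_j$ gives a section of $L(j)$. A map $\varphi:\omega_R\to R$ of degree $1-j$ gives a section of $L^{-1}(1-j)$. Let $X_j$ be the open set of points at which some linear form $\varphi(w)$ of this kind does not vanish. At such a point, $w$ and $\varphi$ generate their line bundles. As $j$ varies these linear forms span $R_1$, so the $X_j$ cover $X$.

The $X_j$ are disjoint. Otherwise, for some $i<j$, an element $w$ of degree $i$ and a map $\varphi$ of degree $1-j$ would both be generators at one point. Then $\varphi(w)$ would be a nonzero element of $\mathfrak t_R$ of degree $1+i-j\le0$, which is impossible. By connectedness, $X=X_j$ for a single $j$.

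We claim that $j=-a$. Since $(\omega_R)_j\ne0$, we have $j\ge-a$. Take $0\ne w'\in(\omega_R)_{-a}$. As $\omega_R$ has positive depth, $w'$ has a nonzero germ at some point of $X$. Some $\varphi$ of degree $1-j$ is an isomorphism at that point, so $\varphi(w')\ne0$. Its degree $1-j-a$ must be positive, which gives $j\le-a$.

Let $e$ be the degree of $L$ on a line $\ell\subseteq X$. Both $L(-a)$ and $L^{-1}(a+1)$ have nonzero sections on $\ell$. Hence $a\le e\le a+1$.

Suppose that $e$ is the same for all lines. Choose $w$ of degree $-a$ and $\varphi$ of degree $a+1$ such that $\varphi(w)$ does not vanish at some point. One of $w,\varphi$ is a section of a bundle of degree zero on every line. On each line, this section vanishes everywhere or nowhere. By connectedness it has no zeros on $X$. It therefore gives a map between $R$ and a shift of $\omega_R$ that is an isomorphism away from $\mathfrak m$. By (F4) it is an isomorphism, contradicting the assumption that $R$ is not Gorenstein. So both degrees occur.

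Finally, let $X$ be reduced with planar singularities, and let $Y$ be the union of the lines other than $\ell$. Adjunction gives $L|_\ell\cong\omega_\ell(\ell\cap Y)$. By planarity, the length of $\ell\cap Y$ is the number of other lines meeting $\ell$. This number is therefore $e+2$. Since $\operatorname{reg}R=a+2$, the theorem follows. ∎

Every regularity $r\ge1$ occurs over an infinite field. Take $r$ lines from one ruling of the quadric $xw=yz$ and $r+1$ lines from the other. After exchanging the rulings if necessary, their ideal is generated by the maximal minors of
$$\begin{pmatrix}x&y&f\\z&w&g\end{pmatrix}$$
for suitable forms $f,g$ of degree $r$. The coordinate ring has regularity $r$, and its canonical trace is $\mathfrak m$ by the computation in the proof of Theorem 2.

## References

- [Ao] Y. Aoyama, *Some basic results on canonical modules*, J. Math. Kyoto Univ. 23 (1983).
- [AG] Y. Aoyama and S. Goto, *On the endomorphism ring of the canonical module*, J. Math. Kyoto Univ. 25 (1985).
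- [BDV] B. Benedetti, M. Di Marca and M. Varbaro, *Regularity of line configurations*, arXiv:1608.02134.
- [BH1] W. Bruns and J. Herzog, *On multigraded resolutions*, Math. Proc. Cambridge Philos. Soc. 118 (1995).
- [BH2] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.
- [Gr] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux (SGA 2)*, 1968.
- [Ha] R. Hartshorne, *Complete intersections and connectedness*, Amer. J. Math. 84 (1962).
- [HHS] J. Herzog, T. Hibi and D. I. Stamate, *The trace of the canonical module*, Israel J. Math. 233 (2019).
- [KM] S. Kumashiro and S. Miyashita, *Canonical traces of graded fiber products: applications to disconnected Stanley–Reisner rings*, arXiv:2506.04899.
- [M1] S. Miyashita, *A classification of nearly Gorenstein monomial ideals*, arXiv:2608.15955, version of October 31, 2026.
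- [M2] S. Miyashita, *Cube-freeness and a square formula for canonical trace ideals of Stanley–Reisner rings*, arXiv:2611.00714.
- [MV] S. Miyashita and M. Varbaro, *The canonical trace of Stanley–Reisner rings that are Gorenstein on the punctured spectrum*, Int. Math. Res. Not. (2025), rnaf176.
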